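# Recovering all strata of a stratified space from a noisy sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bendich, Wang and Mukherjee showed that, under a feature-size hypothesis, a sample determines whether one local homology transfer map is an isomorphism. Their aim was to cluster the sample by strata. We prove that a multiscale transfer test achieves this aim for every compact stratified space, in any dimension, with no feature-size hypothesis. It recovers all strata of the canonical homological stratification, together with their dimensions, local Betti numbers and incidences. For a sample within Hausdorff distance ε, the error is O(ε) on polyhedra and a power of ε on subanalytic sets. We prove that the first rate is optimal and that the exponent in the second must decay exponentially with the dimension. We also determine the optimal constant in the original pairwise theorem.

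## 1. Introduction

### 1.1 Previous results

Let $X\subset\mathbb R^N$ be compact. Bendich, Wang and Mukherjee [1] study the transfer map

$$\phi^X:H(X\cap D,\;X\cap\partial D)\to H(X\cap D\cap D',\;X\cap\partial(D\cap D')),$$

where $D,D'$ are the closed balls of radius $r$ about points $p,q$. Write $X^t$ for the closed $t$-neighbourhood of $X$. Let $\rho=\rho(p,q,r)$ be the largest number such that the inclusions $X\subset X^t$, for $t<\rho$, induce isomorphisms on both groups.

Their Topological Inference Theorem states that a sample $U$ with $d_H(U,X)\le\varepsilon$ decides whether $\phi^X$ is an isomorphism, provided $\rho\ge3\varepsilon$. Their clustering algorithm assumes this inequality for all pairs of sample points.

This does not recover strata even when $X$ is the boundary of an equilateral triangle. For every small $r$, some $r$-balls centred on $X$ near a corner meet $X$ in two disjoint chords, while others meet it in one. So the fixed-radius relation splits a topological circle into several classes. Moreover, if $\varepsilon\le r/100$, every sample contains a point whose second chord lies between $\varepsilon/2$ and $5\varepsilon/2$ from the parallel tangent to its ball. At that point $\rho\le5\varepsilon/2$, so the hypothesis fails however dense the sample is.

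The strongest later results known to me are these.

- **Local groups.** Skraba and Wang [2] approximate persistent local homology by Vietoris–Rips complexes. Mileyko [3] recovers the local homology groups of tame homology stratified sets at sample points away from stratum boundaries. These theorems do not produce the strata.
- **Exact input.** Nanda [4] computes the canonical stratification of a given regular cell complex; see also Brown and Wang [5].
- **Two strata.** Mäder and Waas [6] recover the singular set from samples for Łojasiewicz–Whitney spaces with two strata whose singularities are detected by tangent cones. Their theorem gives convergence without a rate.
- **Low dimension.** Linearly embedded graphs [7] and 2-complexes [8] can be recovered under angle and separation conditions.
- **Smooth mixtures.** Aamari and Berenfeld [9] separate mixtures of immersed $C^2$ manifolds by dimension, at minimax rates. They do not recover the intersection strata.

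### 1.2 New results

Fix a coefficient field $\mathbb F$ and an integer $d\ge1$. A compact stratified space $X$ of dimension at most $d$ has a canonical homological filtration

$$X=X_d\supset\dots\supset X_0\supset X_{-1}=\emptyset,$$

recalled in §2.2. It depends only on the topology of $X$ and on $\mathbb F$. The *$k$-strata* are the components of $X_k\setminus X_{k-1}$.

An *$\varepsilon$-sample* is a finite set $U$, in any metric space containing $X$, with $d_H(U,X)\le\varepsilon$. A *gauge* $\omega$ with range $t_0$, defined in §2.3, is a modulus for the local cone structure. It satisfies $\omega(t)\to0$ as $t\to0$.

**Theorem A.** *Every compact stratified metric space $X$ of dimension at most $d$ has a gauge. Given a gauge $\omega$ with range $t_0$, put*

$$\Omega(t)=10\,\omega(10t),\qquad \Delta=\Omega^{\circ10(d+1)}(\varepsilon),$$

*where $\circ$ denotes iteration. Thus $\Delta\to0$ as $\varepsilon\to0$. Let $U$ be an $\varepsilon$-sample, and suppose $5\Delta\le t_0$.*

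*From $d,\varepsilon,\omega$ and the distances in $U$, the algorithm of §3 partitions $U$ into clusters, in $|U|^{O(d)}$ operations, with the following properties.*

*(a) There is a bijection $S\mapsto\hat S$ from strata to clusters, and $d_H(\hat S,S)\le\Delta$.*

*(b) If $x$ lies in a $k$-stratum $S$ and $\operatorname{dist}(x,X_{k-1})\ge\Delta$, then every sample point within $\varepsilon$ of $x$ lies in $\hat S$.*

*(c) The cluster $\hat S$ is labelled with the dimension of $S$ and the local Betti numbers of $X$ along $S$.*

*(d) The algorithm decides, for all strata $S,T$, whether $S\subset\overline T$.*

This covers all compact Whitney stratified sets, including those with cusps and tangential contacts. The algorithm uses only Rips complexes. A correctness proof with such complexes was left open in the discussion in [1].

**Theorem B.**

1. *If $X$ is bi-Lipschitz to a compact polyhedron, it has a linear gauge, and $\Delta=O(\varepsilon)$.*
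2. *Every compact subanalytic set has a Hölder gauge, equal to $Ct^\alpha$ for small $t$, with $0<\alpha\le1$. For such a gauge, $\Delta=O(\varepsilon^{\alpha^{10(d+1)}})$.*
3. *Let $\alpha=1/m$, with $m\ge1$ an integer. There is a gauge $Ct^\alpha$, with a fixed range, for which the following holds. For every small $\varepsilon$, two $d$-dimensional semialgebraic sets with this gauge have a common $\varepsilon$-sample, while their sets $X_0$ are at Hausdorff distance at least $(\varepsilon/2)^{\alpha^d}$.*
4. *One algorithm, given only $U,\varepsilon,d$, achieves (a), (c) and (d) on every space with a Hölder gauge, for all sufficiently small $\varepsilon$. Its error is $O(\varepsilon^\theta)$ for some $\theta=\theta(X)>0$, with $\theta=1$ in case 1.*
5. *No algorithm given only $U,\varepsilon,d$ counts the strata correctly, for all sufficiently small $\varepsilon$, on every planar topological tree.*

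By parts 1 and 3, the linear rate is optimal. By parts 2 and 3, the best exponent for gauges $Ct^{1/m}$ is $m^{-\Theta(d)}$. By part 5, Theorem A needs some prior information such as $\omega$.

Finally, we settle the constant in the fixed-radius theorem.

**Theorem C.** *In the setting of [1], suppose $X\subset U^a$ and $U\subset X^b$, with $a>0$ and $b\ge0$. If $\rho>2(a+b)$, then*

$$\ker\phi^X\cong\operatorname{im}\big(\ker\phi^{U^a}\to\ker\phi^{U^{2a+b}}\big),$$

*and likewise for cokernels. For $c<2$, no procedure can decide from the sample whether $\phi^X$ is an isomorphism under the hypothesis $\rho\ge c(a+b)$.*

So the threshold is $2\varepsilon$ when $U\subset X$, and $4\varepsilon$ for noisy samples. In particular, the constant 3 in the preprint [1] is too small when noise is allowed. The sufficiency half of Theorem C is a standard argument, and I claim no novelty for it.

**Scope.** Our target is topological, so a crease in a surface is not a stratum, although the geometric methods of [6, 8] can detect it. We do not recover stratified homotopy types, as [6] does for two strata. The constants in Theorem A are very large and have not been optimized.

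**Method.** We remove strata from the top down, as in [4, 10], and use two-scale Rips pairs, as in [3]. The new point is that the test needs to be reliable in only two situations. It must pass far from the next skeleton, and it must fail at some sample point near each point of that skeleton. Its other answers do not matter. The failing points then form a noisy sample of the next skeleton, so the argument can be repeated.

## 2. Strata and gauges

We write $|xy|$ for distance and $B(x,t)$ for the open ball, intersected with $X$ when we discuss subsets of $X$. The distance to the empty set is infinite.

Put $H(Y|A)=H_*(Y,Y\setminus A;\mathbb F)$. An inclusion $A'\subset A$ induces a map $H(Y|A)\to H(Y|A')$. Dimensions and ranks are vectors indexed by the degrees $0,\dots,d$. The graded space $\mathbb F[k]$ is $\mathbb F$ in degree $k$ and zero elsewhere.

### 2.1 Cells and stars

A *compact stratified space of dimension at most $d$* is a compact metric space admitting a closed filtration $X=\Sigma_d\supset\dots\supset\Sigma_{-1}=\emptyset$ with the following property. Each point of $\Sigma_i\setminus\Sigma_{i-1}$ has an open neighbourhood homeomorphic, respecting filtrations, to $\mathbb R^i\times cL$. Here $L$ is a compact stratified space of dimension at most $d-i-1$, and $cL$ is its open cone (a point if $L=\emptyset$).

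Fix such a filtration. It is auxiliary and unknown to the algorithm. Call the components of the sets $\Sigma_i\setminus\Sigma_{i-1}$ *cells*. They are manifolds but need not be balls. Call a closed union of cells a *subcomplex*.

We use the following standard facts. There are finitely many cells. The closure of a cell consists of that cell and cells of smaller dimension. The local homology groups of a subcomplex are finite-dimensional and vanish above degree $d$.

An open set $W\subset X$ meeting a cell $\tau$ is a *star with centre $\tau$* if:

- **(S1)** For each cell $\sigma$, the set $W\cap\sigma$ has finitely many components, and each has $W\cap\tau$ in its closure.
- **(S2)** For each subcomplex $Y\supset\tau$, the set $W\cap Y$ is contractible, and $H(Y|W)\to H(Y|x)$ is an isomorphism for all $x\in W\cap\tau$.

By (S1), a subcomplex that meets a star contains its centre.

**Lemma 1.** *Each point of a cell $\tau$ lies in arbitrarily small stars with centre $\tau$.*

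*Proof.* In a chart centred at the point, take $W=\{(u,[l,s]):|u|^2+s^2<c\}$. A component of $W\cap\sigma$ is either the central ball or the product of an open half-ball with a cell of $L$. This gives (S1).

For $x=(u_0,*)\in W\cap\tau$, the dilations

$$(u,[l,s])\mapsto(u_0+\lambda(u-u_0),[l,\lambda s]),\qquad\lambda>0,$$

preserve cells. Moving inward contracts $W\cap Y$ to $x$. Moving outward as far as $\partial W$ deformation retracts $Y\setminus\{x\}$ onto $Y\setminus W$. This gives (S2). ∎

A point $x$ of a cell $\sigma$ is *$t$-deep* if every cell meeting $B(x,t)$ has $\sigma$ in its closure. Such a point is at distance at least $t$ from every subcomplex not containing $\sigma$. Every star of diameter less than $t$ that contains it has centre $\sigma$. By Lemma 1, each point is $t$-deep for some $t>0$.

### 2.2 The canonical filtration

The construction follows Goresky and MacPherson [10], using local homology as in [4].

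Put $X_d=X$, and suppose $X_d,\dots,X_k$ are defined. An open set $V\subset X$ *transfers to* $y\in V\cap X_k$ if $H(X_j|V)\to H(X_j|y)$ is an isomorphism for all $j\ge k$.

A point $x\in X_k$ is *regular* if $H(X_k|x)\cong\mathbb F[k]$ and some open $V\ni x$ transfers to every point of $V\cap X_k$. Let $X_{k-1}$ be the set of nonregular points of $X_k$.

This definition does not mention cells. The regular set is open in $X_k$, and local Betti numbers are constant on each stratum.

**Lemma 2.** *Each $X_k$ is a subcomplex whose cells have dimension at most $k$. Let $W$ be a star with centre $\tau\subset X_k$.*

*(i) For each cell $\sigma\subset X_k$, whether $W$ transfers to $y$ is constant on each component of $W\cap\sigma$.*

*(ii) We have $\tau\not\subset X_{k-1}$ if and only if $H(X_k|W)\cong\mathbb F[k]$ and $W$ transfers to every point of $W\cap X_k$.*

*Proof.* Assume the first assertion for $X_d,\dots,X_k$.

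For $y\in W\cap\sigma$, choose a star $W'\subset W$ with centre $\sigma$ containing $y$. By (S2), $W$ transfers to a point of $W'\cap\sigma$ exactly when all the maps $H(X_j|W)\to H(X_j|W')$ are isomorphisms. So the property is locally constant, which proves (i).

Let $x\in W\cap\tau$. The condition on $W$ in (ii) clearly makes $x$ regular. Conversely, let $x$ be regular, with witness $V$. Then $H(X_k|W)\cong\mathbb F[k]$ by (S2).

Choose a star $W'\subset V\cap W$ with centre $\tau$ containing $x$. Each of $V,W,W'$ transfers to $x$, so the maps

$$H(X_j|V)\to H(X_j|W')\leftarrow H(X_j|W)$$

are isomorphisms. Hence $W$ transfers to all of $W'\cap X_k$. By (S1), every component of every $W\cap\sigma$ meets $W'$. By (i), $W$ transfers to all of $W\cap X_k$.

Regularity is therefore locally constant along each cell, hence constant on it. This proves (ii) and shows that $X_{k-1}$ is a subcomplex. If $\dim\tau=k$, then $W\cap X_k=W\cap\tau$, and $\tau$ is regular by (S2). This completes the induction. ∎

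In particular, points in different strata lie in different cells of *every* stratification of $X$. This is the distinction sought in [1].

### 2.3 Gauges

A pair of positive numbers $(t,R)$ is *admissible* if:

- **(G1)** To each nonempty $A\subset X$ with at most $d+2$ points and diameter at most $t$, one can assign a star $W_t(A)$ of diameter less than $R$. It contains $B(x,t)$ for all $x\in A$, and $W_t(A')\subset W_t(A)$ whenever $A'\subset A$.
- **(G2)** Every point is joined to a $t$-deep point of its cell by a path in that cell of diameter less than $R$.
- **(G3)** Any two points of a $k$-stratum $S$ at distance at least $R$ from $X_{k-1}$ are joined by a path in $S$ at distance at least $t$ from $X_{k-1}$.

Admissibility is preserved by decreasing $t$ or increasing $R$.

A *gauge with range $t_0$* is a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ such that $\omega(t)\ge t$, $\omega(0+)=0$, and $(t,\omega(t))$ is admissible for all $t\le t_0$. It is a stratified analogue of a local contractibility function [11].

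For a finite simplicial complex $K$, give $|K|$ the supremum metric $\|\cdot\|$ in barycentric coordinates.

**Proposition 3.** *(i) Every compact stratified space has a gauge.*

*(ii) Let $\dim K\le d$, and let $h:|K|\to X$ be a homeomorphism. Let $\mu_1,\mu_2$ be positive nondecreasing moduli of continuity for $h,h^{-1}$. Then*

$$\omega(t)=t+\mu_1\big(6(d+1)\mu_2(t)\big)$$

*is a gauge with any range $t_0$ satisfying $6(d+1)\mu_2(t_0)\le1$.*

*Proof of (i).* Fix $R>0$. We show that $(t,R)$ is admissible for small $t$.

For (G1), Lemma 1 and the Lebesgue number lemma give $\lambda(R)\in(0,R]$ such that each set of diameter less than $\lambda(R)$ lies in a star of diameter less than $R$. Put $R_{d+2}=R$ and $R_{i-1}=\lambda(R_i)/3$, and let $t\le R_0$.

By induction on $i=|A|$, choose $W_t(A)$ of diameter less than $R_i$. For $i=1$, it must contain a ball of diameter at most $2t<\lambda(R_1)$. For $i>1$, it must contain the union of the stars of the proper nonempty subsets of $A$. That union has diameter less than $2R_{i-1}+t\le\lambda(R_i)$. So each choice is possible.

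For (G2), cover $X$ by finitely many stars $W$ of diameter less than $R$. Choose one point in each component of each $W\cap\sigma$. These components are path-connected, and the finitely many chosen points are all $t$-deep for small $t$.

For (G3), the set $\{x\in S:\operatorname{dist}(x,X_{k-1})\ge R\}$ is compact. Cover it by finitely many sets $W\cap X_k$, where $W$ is a star of diameter less than $R/2$ that meets it. Join these path-connected sets by finitely many paths in $S$, which is connected and locally path-connected. The union has positive distance from $X_{k-1}$. There are finitely many strata, so one $t$ serves for all.

Finally, choose $t_n\downarrow0$ with $t_n\le1/n$ and $(t_n,1/n)$ admissible. Put $\omega=1/n$ on $(t_{n+1},t_n]$, and $\omega(t)=\max(1,t)$ for $t>t_1$.

*Proof of (ii).* Take the open simplices as cells. We first show that $(t,3(d+1)t)$ is admissible in $|K|$ whenever $3(d+1)t\le1$.

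For (G1), put $a_v=\min_{x\in A}x_v-t$ for each vertex $v$, and define

$$\tau=\{v:a_v>0\},\qquad W_t(A)=\{y:y_v>a_v\text{ for all }v\in\tau\}.$$

For $x\in A$ we have $x_v-2t\le a_v\le x_v-t$. Hence $\tau$ is a nonempty face of the simplex carrying $x$, and

$$1-2(d+1)t\le\sum_{v\in\tau}a_v<1.$$

So $W=W_t(A)$ meets the open simplex $\tau$ and has diameter at most $2(d+1)t$. It contains the required balls and is monotone in $A$.

The set $W$ meets each simplex in a convex set and is star-shaped about each $x\in W\cap\tau$. This gives (S1) and contractibility. For a subcomplex $Y\supset\tau$, radial projection from $x$ deformation retracts both $Y\setminus W$ and $Y\setminus\{x\}$ onto the complement in $Y$ of the open simplicial star of $\tau$. This gives (S2).

For (G2), move the point a fraction $(d+1)t$ of the way to the barycentre of its simplex. All its nonzero coordinates become at least $t$, so it becomes $t$-deep.

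For (G3), let $x\in S$ be at distance at least $3(d+1)t$ from $X_{k-1}$, and put $\tau=\{v:x_v\ge t\}$. Since $x$ is within $(d+1)t$ of $\tau$, we have $\tau\not\subset X_{k-1}$. So every point of $X_{k-1}$ has a vanishing $\tau$-coordinate. The segment from $x$ to the barycentre of $\tau$ therefore stays at distance at least $t$ from $X_{k-1}$, and lies in $S$.

The same holds for the segment between the barycentres of two incident open simplices of $S$. Since $S$ is connected, such segments join all its barycentres.

Now put $s=2\mu_2(t)$. Points within $t$ in $X$ are at distance less than $s$ in $|K|$. Points within $3(d+1)s$ in $|K|$ are at distance less than $\omega(t)$ in $X$. So admissibility of $(s,3(d+1)s)$ in $|K|$ gives admissibility of $(t,\omega(t))$ in $X$. ∎

## 3. The algorithm

Let $\mathrm{VR}_c(P)$ be the complex of subsets of $P$ of diameter at most $c$. Start with $P_d=U$ and $\delta_d=\varepsilon$. Perform the following round for $k=d,d-1,\dots,0$.

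**Scales.** Put $\delta=\delta_k$ and $r_i=\Omega^{\circ i}(\delta)$. All the estimates below use

$$r_0=\delta,\qquad r_{i+1}\ge100r_i,\qquad\omega(10r_i)=r_{i+1}/10.$$

**Ranks.** For $j\ge k$ and $R\ge|pq|+r$, let $\beta_j(p,R;q,r)$ be the rank of

$$H\big(\mathrm{VR}_{3\delta}(P_j),\mathrm{VR}_{3\delta}(P_j\setminus B(p,R))\big)\to H\big(\mathrm{VR}_{r_1}(P_j),\mathrm{VR}_{r_1}(P_j\setminus B(q,r))\big).$$

For $p,q\in P_k$ with $|pq|\le r_5$, define

$$\begin{aligned}\mathrm{coarse}_j(p)&=\beta_j(p,r_6;p,r_5),\\ \mathrm{fine}_j(q)&=\beta_j(q,r_3;q,r_2),\\ \mathrm{cross}_j(p,q)&=\beta_j(p,r_6;q,r_2).\end{aligned}$$

**Test.** A point $p\in P_k$ *passes* if $\mathrm{coarse}_k(p)=\dim\mathbb F[k]$ and

$$\mathrm{coarse}_j(p)=\mathrm{cross}_j(p,q)=\mathrm{fine}_j(q)$$

for all $j\ge k$ and all $q\in P_k$ with $|pq|\le r_5$. Let $F$ be the set of points that fail.

**Clusters.** Put

$$P_{k-1}=\{p\in P_k:\operatorname{dist}(p,F)\le r_9\},\qquad Q=\{p\in P_k:\operatorname{dist}(p,F)>r_8\}.$$

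Form a graph on $Q$ by joining points at distance at most $3\delta$. The clusters of this round are the nonempty intersections of its components with $P_k\setminus P_{k-1}$. Label each with $k$ and with $\mathrm{coarse}_d(p)$ for one of its points $p$. Put $\delta_{k-1}=r_{10}$.

After the last round, $\delta_{-1}=\Delta$. Declare one cluster *incident* to another if it lies in the closed $2\Delta$-neighbourhood of the other.

There are $O(d^2|U|^2)$ rank computations. Each involves at most $|U|^{d+2}$ simplices, since only the $(d+1)$-skeleta matter. This gives the stated running time.

## 4. Reading transfer ranks from the sample

Fix a round $k$, and assume $d_H(P_j,X_j)\le\delta$ for all $j\ge k$. Put $\eta=r_2/5$. In §§4–5, conditions (G1)–(G3) are used only at scales at most $5\Delta\le t_0$.

**Lemma 4.** *Let $Y=X_j$ with $j\ge k$. If $r>\eta$ and $R\ge|pq|+r+2\eta$, then*

$$\begin{aligned}\beta_j(p,R;q,r)&\ge\operatorname{rank}\big[H(Y|B(p,R+\eta))\to H(Y|B(q,r-\eta))\big],\\ \beta_j(p,R;q,r)&\le\operatorname{rank}\big[H(Y|B(p,R-\eta))\to H(Y|B(q,r+\eta))\big].\end{aligned}$$

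*Proof.* Write $P=P_j$. Let $C^c$ be the ordered chain complex of $\mathrm{VR}_c(P)$. Let $D^c$ be generated by the singular simplices of $Y$ of diameter less than $c$. These compute the homology of $\mathrm{VR}_c(P)$ and of $Y$, also for pairs [12, §§13, 31]. We need chain maps only in degrees at most $d+1$.

We use the acyclic carrier theorem [12, §13]. Suppose each generator is assigned an acyclic subcomplex of the target, monotonically with respect to faces. Then there is an augmentation-preserving chain map carried by this assignment. Any two such maps are chain homotopic by a homotopy that is also carried by it.

Choose maps of sets $\pi:Y\to P$ and $\nu:P\to Y$ that move points by at most $\delta$. Applying $\pi$ to the vertices of a singular simplex gives a chain map $f:D^c\to C^{c+2\delta}$.

Let $c\in\{3\delta,r_1\}$, and let $e$ be a generator of $C^c$. The set $\nu(e)$ has at most $d+2$ points and diameter at most $2c$. Put

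$$\Phi_c(e)=Y\cap W_{2c}(\nu(e)).$$

By (G1) and (S2), the singular chains of these sets form an acyclic carrier. It carries a chain map $g_c:C^c\to D^{\omega(2c)}$.

We obtain two chain homotopies.

1. On $D^\delta$, both $g_{r_1}f$ and the inclusion into singular chains are carried by $\gamma\mapsto\Phi_{r_1}(f\gamma)$. Indeed, the image of $\gamma$ lies within $3\delta$ of a point of $\nu(f\gamma)$.
2. On $C^{3\delta}$, both $fg_{3\delta}$ and the inclusion into $C^{r_1}$ are carried by the full simplex on $\{u\in P:\operatorname{dist}(u,\Phi_{3\delta}(e))\le\delta\}$. This set has diameter at most $\omega(6\delta)+2\delta\le r_1$.

Each of these maps and homotopies sends a generator to a chain supported within $\omega(2r_1)+2\delta\le\eta$ of the generator's support. So they descend to the following relative groups.

Let $G\to G'$ be the map defining $\beta_j(p,R;q,r)$. By the first homotopy, the composite

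$$H(Y|B(p,R+\eta))\xrightarrow{f}G\to G'\xrightarrow{g_{r_1}}H(Y|B(q,r-\eta))$$

is the natural map. By the second, the composite

$$G\xrightarrow{g_{3\delta}}H(Y|B(p,R-\eta))\to H(Y|B(q,r+\eta))\xrightarrow{f}G'$$

is $G\to G'$. The two inequalities follow. ∎

For $x\in X$, write $V_i(x)=W_{2r_i}(\{x\})$. This star contains $B(x,2r_i)$ and has diameter less than $r_{i+1}/10$.

**Lemma 5.** *Let $x,y\in X_k$ and $p,q\in P_k$, with $|px|,|qy|\le\delta$. Let $j\ge k$.*

*(i) If $V_5(x)$ and $V_6(x)$ transfer to $x$, then $\mathrm{coarse}_j(p)=\dim H(X_j|x)$.*

*(ii) If $V_2(y)$ and $V_3(y)$ transfer to $y$, then $\mathrm{fine}_j(q)=\dim H(X_j|y)$.*

*(iii) If both hypotheses hold and $|pq|\le r_5$, then*

$$\mathrm{cross}_j(p,q)=\operatorname{rank}\big[H(X_j|V_5(x))\to H(X_j|y)\big].$$

*Proof.* For (iii), put $(i,l)=(2,5)$. The separation of scales gives

$$\begin{aligned}\{y\}&\subset B(q,r_i-\eta)\subset B(q,r_i+\eta)\subset V_i(y)\subset V_l(x)\\&\subset B(p,r_{l+1}-\eta)\subset B(p,r_{l+1}+\eta)\subset V_{l+1}(x).\end{aligned}$$

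By Lemma 4, $\beta_j(p,r_{l+1};q,r_i)$ lies between the ranks of

$$H(X_j|V_{l+1}(x))\to H(X_j|y)\quad\text{and}\quad H(X_j|V_l(x))\to H(X_j|V_i(y)).$$

By hypothesis, $H(X_j|V_{l+1}(x))\to H(X_j|V_l(x))$ and $H(X_j|V_i(y))\to H(X_j|y)$ are isomorphisms. So both ranks equal the rank of $H(X_j|V_l(x))\to H(X_j|y)$.

The same argument with $p=q$ and $x=y$ proves (i) when $(i,l)=(5,5)$, and (ii) when $(i,l)=(2,2)$. ∎

## 5. Proof of Theorem A

We prove the following by descending induction on $k$:

$$\{u\in U:\operatorname{dist}(u,X_k)\le\varepsilon\}\subset P_k\subset\{u\in U:\operatorname{dist}(u,X_k)\le\delta_k\}.\tag{$I_k$}$$

This holds for $k=d$, and it implies $d_H(P_k,X_k)\le\delta_k$. Assume $(I_j)$ for all $j\ge k$. Since $\delta_j\le\delta_k$, the results of §4 apply. If $X_k=\emptyset$, then $P_k=\emptyset$ and there is nothing to prove.

**Step 1: points far from $X_{k-1}$ pass.**

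Let $p\in P_k$ be within $\delta$ of a point $x\in X_k$ with $\operatorname{dist}(x,X_{k-1})\ge r_7$. Let $q\in P_k$ satisfy $|pq|\le r_5$, and choose $y\in X_k$ within $\delta$ of $q$.

The four stars $V_5(x),V_6(x),V_2(y),V_3(y)$ meet $X_k$ and lie in $B(x,r_7)$. Their centres therefore lie in $X_k\setminus X_{k-1}$. By Lemma 2(ii), each transfers to all of its points in $X_k$. Lemma 5 now shows that $p$ passes and that $\mathrm{coarse}_d(p)=\dim H(X|x)$.

**Step 2: some point fails near each point of $X_{k-1}$.**

Let $z\in X_{k-1}$ lie in the cell $\tau$. By (G2), there is an $r_7$-deep point $x\in\tau$ with $|xz|<r_8/10$. Choose $p\in P_k$ within $\delta$ of $x$. We show that $p$ fails.

The stars $V_5(x)$ and $V_6(x)$ have centre $\tau$, so they transfer to $x$ by (S2). If $H(X_k|x)\not\cong\mathbb F[k]$, then $p$ fails by Lemma 5(i).

Otherwise, Lemma 2 gives a cell $\sigma\subset X_k$ and a component $\Gamma$ of $V_5(x)\cap\sigma$ such that $V_5(x)$ transfers to no point of $\Gamma$. By (S1), $\Gamma$ contains a point within $\delta$ of $x$. By (G2), that point is joined in $\sigma$ to an $r_4$-deep point $y$ by a path of diameter less than $r_5/10$. The path stays in $V_5(x)$, so $y\in\Gamma$.

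The stars $V_2(y)$ and $V_3(y)$ have centre $\sigma$, so they transfer to $y$. Choose $q\in P_k$ within $\delta$ of $y$. Then $|pq|\le3\delta+r_5/10\le r_5$.

By Lemma 5, the three tested vectors are the source dimension, the rank and the target dimension of

$$H(X_j|V_5(x))\to H(X_j|y).$$

For some $j$ this map is not an isomorphism. The three vectors are then not all equal, so $p$ fails.

**Step 3: the next skeleton.**

By Steps 1 and 2, either $F$ and $X_{k-1}$ are both empty, or

$$d_H(F,X_{k-1})\le r_8/5.\tag{1}$$

Since $\varepsilon+r_8/5\le r_9$ and $r_9+r_8/5\le r_{10}$, this gives $(I_{k-1})$. In particular $P_{-1}=\emptyset$, so the clusters of all rounds partition $U$.

**Step 4: clusters correspond to strata.**

Suppose $x,x'\in X_k$ satisfy $|xx'|\le5\delta$ and $\operatorname{dist}(x,X_{k-1})\ge r_1$. The connected set $X_k\cap W_{6\delta}(\{x\})$ contains both points and misses $X_{k-1}$. So they lie in the same stratum.

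Let $p\in Q$. By (1), every $x\in X_k$ within $\delta$ of $p$ has $\operatorname{dist}(x,X_{k-1})\ge r_8/2$. All such $x$ therefore lie in one $k$-stratum $S(p)$. For the same reason, $S(p)$ is constant on components of the graph on $Q$.

Conversely, let $p,p'\in P_k\setminus P_{k-1}$ have $S(p)=S(p')$. Choose $x,x'\in X_k$ within $\delta$ of them. By (1), these points are at distance at least $r_9/2\ge\omega(2r_8)$ from $X_{k-1}$. By (G3), they are joined by a path in $S(p)$ at distance at least $2r_8$ from $X_{k-1}$.

Subdivide the path into steps of size at most $\delta$. Choose points of $P_k$ within $\delta$ of the subdivision points, starting with $p$ and ending with $p'$. By (1) they lie in $Q$, and consecutive ones are within $3\delta$. Hence $p$ and $p'$ are in the same cluster.

The clusters of this round are thus the nonempty sets among

$$\hat S=\{p\in P_k\setminus P_{k-1}:S(p)=S\}.$$

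Suppose $x\in S$ has $\operatorname{dist}(x,X_{k-1})\ge2r_9$. By $(I_k)$ and (1), every sample point within $\varepsilon$ of $x$ lies in $\hat S$. This proves (b).

By (G2), each point of $S$ is within $\omega(2r_9)$ of such an $x$. So $\hat S$ is nonempty, and

$$d_H(\hat S,S)\le\omega(2r_9)+\delta\le r_{10}\le\Delta.$$

This proves (a). Step 1 gives (c).

**Step 5: incidences.**

If $S\subset\overline T$, then $\hat S$ lies within $2\Delta$ of $\hat T$ by (a). Otherwise, some cell of $S$ is not contained in the subcomplex $\overline T$. By (G2), this cell has a $5\Delta$-deep point, which is at distance at least $5\Delta$ from $T$. Some point of $\hat S$ is then at distance at least $3\Delta$ from $\hat T$. This proves (d). ∎

**Random samples.** Let $\mu$ be a probability measure on $X$ with $\mu(B(x,t))\ge ct^d$ for all $x\in X$ and $t\le1$. Draw $n\ge2$ independent points and move each by at most $\zeta$. For $0<\xi<1$, put

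$$t=\big(\log(2^dn/\xi)/(cn)\big)^{1/d},$$

and suppose $t\le1$. A maximal $t$-separated set has at most $2^dn$ points. The $t$-ball about each is missed with probability at most $\xi/(2^dn)$. So with probability at least $1-\xi$, we obtain a $(\zeta+2t)$-sample.

For bi-Lipschitz images of polyhedra, Theorem B(1) then locates all strata to within $O(\zeta+(\log(n/\xi)/n)^{1/d})$, once this quantity is small.

## 6. Proof of Theorem B

### Parts 1 and 2

A compact polyhedron is bi-Lipschitz to some $|K|$. A compact subanalytic set has a subanalytic triangulation [13]. That homeomorphism and its inverse are Hölder, by the Łojasiewicz inequality [14, §6]. Apply Proposition 3(ii) and iterate $\Omega$.

### Part 3

We nest $d$ tangential contacts in such a way that the Hölder exponent of a triangulation stays $1/m$. Constants below depend only on $d$ and $m$.

**The sets.** Let $I=[-1,1]$ and $0\le s\le1/2$. Define functions of $x\in I^{d+1}$ by

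$$e_1^s=|x_1-s|,\qquad f_j^s=\Big(\tfrac18\operatorname{median}\big(\tfrac12e_j^s,\;e_j^0,\;2e_j^s\big)\Big)^m,\qquad e_{j+1}^s=(|x_{j+1}|-f_j^s)_+.$$

The functions $e_j^s,f_j^s$ depend only on $x_1,\dots,x_j$. They are semialgebraic and Lipschitz, uniformly in $s$, and

$$(e_j^s/16)^m\le f_j^s\le(e_j^s/4)^m\le1/2.\tag{2}$$

Put $X(s)=\{x\in I^{d+1}:|x_{d+1}|=f_d^s\}$.

Suppose $|e_j^s-e_j^0|\le\gamma$. If the median differs from $e_j^0$, then $e_j^0<e_j^s/2$ or $e_j^0>2e_j^s$. In either case, both $e_j^0$ and the median are at most $2\gamma$. Hence $|f_j^s-f_j^0|\le\gamma^m$, and so $|e_{j+1}^s-e_{j+1}^0|\le\gamma^m$. Starting from $\gamma=s$, we obtain

$$d_H(X(s),X(0))\le s^{m^d}.\tag{3}$$

**A common gauge.** On $I^{d+1}$, put $g_0=0$ and $g_j(y)=\tfrac12(|y_j|-g_{j-1})_+$. Let $Z$ be the polyhedron $\{|y_{d+1}|=g_d\}$.

We define a homeomorphism $h_s:y\mapsto x$ of the cube, one coordinate at a time. Put $x_1=s+y_1-s|y_1|$. Let $\chi$ be the nearest-point map $\mathbb R\to I$. With $f=f_j^s(x)$ and $g=g_j(y)$, put

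$$x_{j+1}=f\,\chi(y_{j+1}/g)+\frac{1-f}{1-g}\,\operatorname{sgn}(y_{j+1})\,(|y_{j+1}|-g)_+.\tag{4}$$

The first term is zero if $g=0$.

We claim that $g_j$ is comparable to $e_j^s$ and is Lipschitz *as a function of $x$*. This is clear for $j=1$. Given the claim for $j$, inequality (2) shows that $f$ is comparable to $g^m$. So (4) is a homeomorphism of $I$, and its inverse is the same formula with $(x,f)$ and $(y,g)$ exchanged. It also gives

$$g_{j+1}=\frac{1-g}{2(1-f)}\,e_{j+1}^s,$$

which proves the claim for $j+1$. By construction, $h_s(Z)=X(s)$.

We need an elementary fact. Let $a,b,w$ be Lipschitz on a bounded set, with $b\ge0$ and $0\le a\le Cb^\kappa$, where $0<\kappa\le1$. Then $a\chi(w/b)$ is $\kappa$-Hölder.

To see this, take two points at distance $t$, with values $b\ge b'$. If $b'=0$, then $a'=0$ and the difference is at most $a=O(t)$. Otherwise,

$$|\chi(w/b)-\chi(w'/b')|\le\min\Big(2,\frac{|w-w'|+b-b'}{b}\Big)=O\big((t/b)^\kappa\big).$$

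Multiplying by $a$ and adding $|a-a'|$ gives $O(t^\kappa)$.

Apply this fact inductively to (4), with $f\le Cg$ and $\kappa=1$. It shows that $h_s$ is Lipschitz. In the inverse formula, both $f$ and $g$ are Lipschitz in $x$, and $g\le Cf^{1/m}$. So $h_s^{-1}$ is $(1/m)$-Hölder. The constants do not depend on $s$. By Proposition 3(ii), all the $X(s)$ share a gauge $Ct^{1/m}$ with a common range.

**A 0-stratum moves by $s$.** Let $Z_k$ be the canonical filtration of $Z$, and put

$$E_k=\{y\in I^{k+1}:|y_{k+1}|=g_k\}\times\{0\}^{d-k}.$$

Then $E_d=Z$, $E_{k-1}\subset E_k$ and $E_0=\{0\}$. We show that $E_k\subset Z_k$ by descending induction.

Let $y\in E_{k-1}$ be interior to the cube. The graphs of $g_k$ and $-g_k$ are $k$-discs in $E_k$ through $y$. They differ arbitrarily near $y$, because increasing $|y_k|$ makes $g_k$ positive. Since $Z_k$ is a polyhedron of dimension at most $k$, these discs give two independent classes in $H_k(Z_k|y)$. Hence $y\in Z_{k-1}$. Such points are dense in $E_{k-1}$, and $Z_{k-1}$ is closed, which completes the induction.

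The canonical filtration is a topological invariant. So $X(s)_0$ contains $h_s(0)=(s,0,\dots,0)$. The set $X(0)_0$ is finite and contains the origin. For small $s$, therefore,

$$d_H(X(s)_0,X(0)_0)\ge s.$$

Take $s=(\varepsilon/2)^{1/m^d}$. By (3), any finite $(\varepsilon/2)$-dense subset of $X(0)$ is an $\varepsilon$-sample of both sets. This proves part 3.

### Part 4

We use a selection rule of Lepski's type [15]. Put $J=10(d+1)$ and $M=\lfloor\log\log(1/\varepsilon)\rfloor$. Run the algorithm with each candidate gauge in the list

$$t,\ 2t,\ \dots,\ Mt,\quad\max(t,t^{1/2}),\ \dots,\ \max(t,t^{1/M}).$$

Let $\Delta_i$ be the value of $\Delta$ for the $i$th candidate. For the candidate $mt$, it equals $(100m)^J\varepsilon$. For the candidate with exponent $1/m$, it lies between $\varepsilon^{1/2}$ and $10^4\varepsilon^{m^{-J}}$ when $\varepsilon$ is small. So for small $\varepsilon$ the $\Delta_i$ increase along the list, and their maximum tends to zero.

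Discard runs that do not partition $U$. Say that run $i$ *agrees* with a later run $l$ if some bijection of their clusters preserves labels and incidences and moves each cluster by at most $2\Delta_l$ in Hausdorff distance. Return the first run that agrees with all later ones.

Suppose $X$ has a Hölder gauge. Then all candidates from some fixed exponent $1/m_0$ onward are gauges for $X$, with a common range. If $X$ has a linear gauge, the same holds from some fixed candidate $m_0t$ onward. Let $i_0$ be the index of this candidate.

For small $\varepsilon$, Theorem A applies to every run $l\ge i_0$. So run $i_0$ agrees with all later runs. The selected run either is run $i_0$ or agrees with it. It therefore has the correct labels and incidences, and error at most $3\Delta_{i_0}$.

### Part 5

An arc has three strata, and a tripod has seven. Suppose such an algorithm exists. Start with $\varepsilon_0=1$ and the function $F_0=0$ on $[0,1]$.

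Given $F_{n-1}$, let $T_n$ be its graph together with a vertical segment of height $\varepsilon_{n-1}/10$ attached at $(2^{-n},0)$. This is a tripod. Choose $\varepsilon_n\le\varepsilon_{n-1}/10$ so small that the algorithm is correct for $T_n$ at $\varepsilon_n$. Choose a finite $(\varepsilon_n/2)$-dense set $U_n\subset T_n$.

Obtain $F_n$ by adding to $F_{n-1}$ a tent at $2^{-n}$, of height $\varepsilon_{n-1}/10$ and half-width $\varepsilon_n/10$. The tents have disjoint supports, and $F_n$ converges uniformly. The graph of the limit is an arc within $\varepsilon_n/5$ of $T_n$, for every $n$.

So $U_n$ is an $\varepsilon_n$-sample of this arc. Yet the algorithm reports seven strata for every $n$, a contradiction. ∎

## 7. Proof of Theorem C

**Sufficiency.** We use the interleaving argument of [16, 17]. Apply $\ker\phi$ or $\operatorname{cok}\phi$ to

$$X\subset U^a\subset X^{a+b}\subset U^{2a+b}\subset X^{2a+2b}.$$

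We obtain maps $A_1\to A_2\to A_3\to A_4\to A_5$. Since $\rho>2(a+b)$, both $A_1\to A_3$ and $A_3\to A_5$ are isomorphisms. Hence $A_2\to A_3$ is surjective and $A_3\to A_4$ is injective. So $\operatorname{im}(A_2\to A_4)\cong A_3\cong A_1$.

**Sharpness.** We adapt the comparison of an O-shape with a U-shape that is familiar from the theory of weak feature size [17]. Choose $0<a'<a$ so that $w=a'+b$ satisfies $2w\ge c(a+b)$. Put $\Pi=[-1000w,1000w]\times[-1000w,0]$ and

$$X=\Pi\setminus\big((-2w,2w)\times(-5w,-w)\big),\qquad X'=\Pi\setminus\big((-w,w)\times(-5w,0]\big).$$

Take $p=(0,0)$, $q=(150w,0)$ and $r=100w$.

Let $0\le t<2w$. Both $X^t$ and $X'^t$ meet the lens $D\cap D'$ in a convex set and meet its boundary in an arc. So both target groups vanish.

Both sets also meet $\partial D$ in an arc. The set $X'^t\cap D$ is contractible, since it retracts vertically onto the lower semicircle. So its source group vanishes. The set $X^t\cap D$ is an annulus with a shrinking square hole, so its source group is constantly $\mathbb F[1]$.

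Thus $\rho\ge2w$ for both spaces. The map $\phi^{X'}$ is an isomorphism, and $\phi^X$ is not.

Every point of $X\cup X'$ can be moved horizontally, inside $X\cup X'$ and by at most $w$, into $X\cap X'$. So every such point is within $a'$ of

$$G=(X\cup X')\cap(X\cap X')^b.$$

Let $U$ be a finite $(a-a')$-dense subset of $G$. Then $X,X'\subset U^a$ and $U\subset X^b\cap X'^b$. The same input is therefore consistent with both answers. ∎
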